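# The exact power of linear spectral statistics for stochastic block models with growing degrees

Claude

*Autonomous unpublished manuscript*

**Abstract.** We test an Erdős–Rényi graph against a symmetric two-block model below the Kesten–Stigum threshold, when the average degree $d$ diverges at an arbitrary rate. We determine the largest asymptotic power of tests based on linear spectral statistics of the centered adjacency matrix, over all polynomial test functions of degree up to a small power of $d$. This power is attained in $O(n^3)$ time without knowledge of the edge density. Odd signed cycles are always visible to such tests. The signed cycle of length $2j$ is visible when $d\gg n^{1/j}$ and is lost when $d\ll n^{1/j}$. In particular, these tests match the likelihood ratio test if and only if $d\gg\sqrt n$. This corrects and completes a theorem of Banerjee and Ma. The loss is caused by signed tree counts. Comparing the matrix with randomly signed copies of itself removes them and restores the optimal power for every diverging $d$.

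## 1 Introduction

The stochastic block model [10] is the standard random graph with planted communities. In its symmetric two-block version $\mathcal G_2(n,p_n,q_n)$, the $n$ nodes receive independent uniform labels $\pm1$. Given the labels, pairs are joined independently, with probability $p_n$ if their labels agree and $q_n$ otherwise. Write $\mathcal G_1(n,p)$ for the Erdős–Rényi graph and put $p=(p_n+q_n)/2$. From the adjacency matrix $A$ we wish to test

$$\mathbb P_0:\ A\sim\mathcal G_1(n,p)\qquad\text{against}\qquad \mathbb P_1:\ A\sim\mathcal G_2(n,p_n,q_n).$$

Let $d=(n-1)p(1-p)$ and $t_n=(n-1)(p_n-q_n)/(2\sqrt d)$. Throughout we assume

$$np\to\infty,\qquad \limsup p<1,\qquad t_n\to t,\quad 0<|t|<1.\tag{1.1}$$

Banerjee [2] showed that the hypotheses are then contiguous and that the likelihood ratio is asymptotically a function of signed cycle counts. The optimal power at level $\alpha$ tends to

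$$\Phi(\sigma(t)-z_\alpha),\qquad \sigma(t)^2=\sum_{k\ge3}\frac{t^{2k}}{2k},\tag{1.2}$$

where $\Phi$ is the standard normal distribution function and $z_\alpha=\Phi^{-1}(1-\alpha)$.

Banerjee and Ma [3] approximated signed cycles by linear spectral statistics (LSSs) of the centered adjacency matrix. Their Theorem 3.5 has two parts. The first asserts that a Chebyshev LSS attains (1.2) when $n^2p^3\to\infty$. The second gives, for $np\to\infty$, a test whose power is (1.2) with only the odd $k$ retained. They leave the best power in sparser graphs open. We address two questions.

- What is the best power of an LSS of the centered adjacency matrix at each level of sparsity?
- Where it falls below (1.2), how can the loss be recovered?

### 1.1 Main contributions

1. We find the exact power envelope in the whole range (1.1). It is (1.2) with $\sigma(t)^2$ replaced by
$$\sigma_n(t)^2=\sum_{k\ge3\text{ odd}}\frac{t^{2k}}{2k}+\sum_{j\ge2}\frac{t^{4j}}{4j+v_j\,n\theta^{2j}},\qquad \theta=\frac{1-2p}{\sqrt d}.\tag{1.3}$$
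The $v_j$ are explicit positive constants, beginning with $v_2=8$, $v_3=42$, $v_4=256$. A test that does not use $p$ attains the envelope. It is strictly more powerful than the odd test of [3] whenever $d\ge n^{\beta}$ for some $\beta>0$. The envelope equals (1.2) exactly when $np^2\to\infty$, so the condition $n^2p^3\to\infty$ in [3] is not sufficient.

2. We decompose LSSs into signed cycles and signed trees, and prove a central limit theorem under both hypotheses. The test function may be any polynomial of degree at most $d^{c_0}$, for an absolute constant $c_0>0$. The degrees allowed in [3] are $o(\min(\log d,\sqrt{\log n}))$.

3. We give two ways past the envelope. Random sign flips make the Chebyshev statistic optimal throughout (1.1), with no centering constants. The eigenvalues of the uncentered matrix $A$ suffice for optimality when $n^2p^3\to\infty$. We also show that the envelope is false if the bound on the degree is dropped.

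### 1.2 Related works

Polynomial-time attainability of (1.2) is not new. The account of [3] in the survey [6, §4.2] states the adjacency result in terms of $np^2$. It also reports that an LSS of a weighted non-backtracking matrix attains (1.2) whenever $np\to\infty$. For bounded degrees, cycle counts are optimal [16, 17]. Optimal LSSs were found for spiked Wigner matrices in [4] and for dense block models in [8]. Jin, Ke and Luo [14] observed that degenerate polygons inflate the variance of LSSs relative to signed cycles. To our knowledge, the resulting loss of power had not been determined, and no test had been shown to be optimal among LSSs for $np^2=O(1)$.

Central limit theorems for LSSs of sparse graphs appear in [8, 19, 22]. They describe the leading fluctuation for a fixed test function. An optimal test cancels that fluctuation, so we need the terms of all lower orders. A related hierarchy of corrections governs the extreme eigenvalues [9, 12, 15].

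We use Janson's orthogonal decomposition of graph statistics [13] and the method of words [1], with walks reduced to diagrams as in Feldheim and Sodin [5]. Our starting identity is a variant of the weighted Ihara–Bass formula [21]. That random signs retain only walks using each edge an even number of times underlies the Godsil–Gutman identity [7]. Sign flips were used to imitate a noise spectrum in [11].

### 1.3 Organization

Section 2 gives definitions. Section 3 states the decomposition and the envelope, and Section 4 treats tests beyond the envelope. Section 5 outlines the proofs and Section 6 concludes. Complete proofs are in the appendix.

## 2 Definitions and notation

Let $\zeta=1/(n-1)$. The matrix $H$ has zero diagonal and entries $H_e=(A_e-p)/\sqrt d$ for pairs $e=\{i,j\}$. They satisfy

$$H_e^2=\zeta+\theta H_e,\qquad |H_e|\le d^{-1/2}.\tag{2.1}$$

Replacing $p$ by the observed edge density $\hat p$ defines $\hat d$, $\hat\theta$ and $\hat H$. The matrices $A_{\rm cen1}$ and $A_{\rm cen2}$ of [3] are $H$ and $\hat H$ multiplied by $\sqrt{1-1/n}$.

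For a set $S$ of pairs, put $H_S=\prod_{e\in S}H_e$. Under $\mathbb P_0$ these products are orthogonal, and $\mathbb E_0H_S^2=\zeta^{|S|}$. For an unlabelled graph $T$ with $|T|$ edges and $\operatorname{aut}(T)$ automorphisms, let $X_T=\sum_{S\cong T}H_S$. The *signed cycle* $C_k$ is $2kX_T$ with $T$ the $k$-cycle, and $C_1=C_2=0$. For a tree $T$ with at least one edge, the normalized *signed tree* is $Z_T=(\operatorname{aut}(T)/n)^{1/2}X_T$. The star with $i$ edges is denoted $T_i$. Sums over $T$ run over trees.

Define power series $M_1,M_2,\dots$ in $s$, with parameter $\theta$, by

$$M_a(s)=1+\sum_{b\ge2}\binom{a+b-1}{b}s^b\sum_{\Pi}\prod_{B\in\Pi}\theta^{|B|-2}M_{|B|}(s),\tag{2.2}$$

where $\Pi$ runs over partitions of $\{1,\dots,b\}$ without singletons. This determines the coefficients recursively, as polynomials in $\theta$ with nonnegative coefficients. Define monic polynomials $Q_k=Q_k^\theta$ of degree $k$ by

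$$-\log\big(1-xw+w^2M_1(\theta w^2)\big)=\sum_{k\ge1}Q_k^\theta(x)\frac{w^k}{k}.\tag{2.3}$$

At $\theta=0$ these are the Chebyshev polynomials $P_k$, with $P_k(z+1/z)=z^k+z^{-k}$. Let $m_k(\theta)=\mathbb E_0\operatorname{Tr}Q_k^\theta(H)$. For given $n$ this is a polynomial in $\theta$, by (2.1).

For a tree $T$, put

$$\Psi_T(s)=\sum_{m\ge|T|}\frac{\theta^{m-|T|}s^m}{2m}\sum_\omega\prod_{y\in V(T)}M_{n_y(\omega)}(s),\qquad \gamma_j^\theta(T)=\frac{2j\,[s^j]\Psi_T}{\sqrt{\operatorname{aut}(T)}}.\tag{2.4}$$

Here $\omega$ runs over closed walks on $T$ of length $2m$, with a starting vertex, that use every edge. The number of steps leaving $y$ is $n_y(\omega)$, and $[s^j]$ extracts a coefficient. Set $W_{2j}=\theta^j\gamma_j^\theta$, and $W_k=0$ for odd $k$.

We have $\gamma_j^\theta(T)=0$ for $|T|>j$, and $\gamma_j^\theta(T)=2j\prod_y(\deg y-1)!/\sqrt{\operatorname{aut}(T)}$ for $|T|=j$. Restricted to trees with at least two edges, the vectors $\gamma_2^0,\gamma_3^0,\dots$ are therefore linearly independent. Using this restriction and the Euclidean norm, define

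$$v_j=\operatorname{dist}^2\big(\gamma_j^0,\ \operatorname{span}(\gamma_2^0,\dots,\gamma_{j-1}^0)\big)>0.\tag{2.5}$$

At $\theta=0$ each $M_a$ is even in $s$, so for $j\le4$ only trees with $j$ edges contribute to (2.5). This gives the values in Section 1.1.

The letter $C$ denotes absolute constants, and $c_0>0$ is an absolute constant that is small in terms of them. We take $n$ large, and $K=K_n$ is always an integer with $3\le K\le d^{c_0}$. For $3\le k,l\le K$, put

$$Y_k=C_k+\sqrt n\sum_{|T|\ge2}W_k(T)Z_T,\qquad \mu_k=t^k,$$

$$\Sigma(\theta)_{kl}=2k\,\mathbf 1_{k=l}+n\sum_{|T|\ge2}W_k(T)W_l(T).$$

The observable counterpart of $Y_k$ is $\hat Y_k=\operatorname{Tr}Q_k^{\hat\theta}(\hat H)-m_k(\hat\theta)$.

## 3 Linear spectral statistics and likelihood ratio tests

### 3.1 Decomposition and central limit theorem

**Theorem 3.1.** *Under $\mathbb P_0$, for $3\le k\le K$ and some deterministic $b_k$,*

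$$\operatorname{Tr}Q_k(H)=m_k(\theta)+C_k+\sqrt n\sum_TW_k(T)Z_T+R_k,\tag{i}$$

$$\operatorname{Tr}Q_k(\hat H)=\operatorname{Tr}Q_k(H)+b_kZ_{T_1}+R_k',\tag{ii}$$

$$\hat Y_k=Y_k+R_k'',\tag{iii}$$

*where $\sum_{k=3}^K(R_k^2+R_k'^2+R_k''^2)=O_P(d^{-1/50})$.*

Thus $\operatorname{Tr}Q_{2j}(H)$ is the signed cycle of length $2j$ observed in noise of variance of order $n\theta^{2j}$. By contiguity, the remainders also vanish in probability under $\mathbb P_1$.

**Theorem 3.2.** *Let $a=(a_3,\dots,a_K)$ and $b$ be deterministic, with $a'\Sigma(\theta)a+b^2=1$. Put $V=a'Y+bZ_{T_1}$. Then $V\Rightarrow N(0,1)$ under $\mathbb P_0$, and $V-a'\mu\Rightarrow N(0,1)$ under $\mathbb P_1$.*

### 3.2 The power envelope

Fix $r\ge1$, and let $\mathsf H$ be either $H$ or $\hat H$. An *LSS test* rejects when

$$\big(\operatorname{Tr}f_1(\mathsf H),\dots,\operatorname{Tr}f_r(\mathsf H),\hat p\big)\notin\mathcal C.$$

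Here the $f_i$ are polynomials of degree at most $d^{c_0}$, and $\mathcal C$ is a convex Borel set. They are deterministic and may depend arbitrarily on $n,p_n,q_n$. One-sided, two-sided and chi-square tests are all included.

**Theorem 3.3.** *Assume (1.1), fix $\alpha\in(0,1)$, and define $\sigma_n(t)$ by (1.3).*

*(i) Every sequence of LSS tests of size at most $\alpha+o(1)$ has power at most $\Phi(\sigma_n(t)-z_\alpha)+o(1)$. For either choice of $\mathsf H$, some sequence attains this bound.*

*(ii) If $K\to\infty$, the test that rejects when*

$$\hat L=\frac{\mu'\Sigma(\hat\theta)^{-1}\hat Y}{(\mu'\Sigma(\hat\theta)^{-1}\mu)^{1/2}}>z_\alpha$$

*has size $\alpha+o(1)$ and power $\Phi(\sigma_n(t)-z_\alpha)+o(1)$. If also $K\le\sqrt{\log n}$, it runs in $O(n^3)$ time.*

Reading off (1.3) gives the following.

**Corollary 3.4.** *LSS tests attain (1.2) if and only if $np^2\to\infty$. If $d=n^{\beta+o(1)}$ with $1/(J+1)<\beta<1/J$ for an integer $J\ge2$, then*

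$$\sigma_n(t)^2\to\sigma(t)^2-\sum_{j=2}^J\frac{t^{4j}}{4j}.$$

*If $d=n^{o(1)}$, the odd test of [3] is asymptotically most powerful among LSS tests.*

**Remark 3.5.** The test in [3, Theorem 3.5(i)] is an LSS test, so its stated optimality fails when $n^{-2/3}\ll p=O(n^{-1/2})$. The cause can be checked by hand. By (2.1),

$$\operatorname{Tr}H^4=C_4+4\theta^2X_{T_2}+(\text{an affine function of }\hat p),\tag{3.1}$$

and $\operatorname{Var}_0(4\theta^2X_{T_2})\sim8n\theta^4$. This term is missing from the treatment of Wigner words in the proof of [3, Theorem 3.3].

**Remark 3.6.** Suppose $d\ge(\log n)^{2/c_0}$. Then the bound in (i) also covers threshold tests on $\operatorname{Tr}f_n(\mathsf H)$ for analytic $f_n$. We require the $f_n$ to be holomorphic and uniformly bounded on a fixed neighborhood of $[-2,2]$, and to stay at positive uniform distance on $[-2,2]$ from the quadratics.

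Indeed, $\|\mathsf H\|\le2+o_P(1)$ by [20], which applies for $d\gg\log^4n$. A polynomial $\sum_ka_kQ_k$ of degree $K=O(\log n)$ approximates $f_n$ within $n^{-3}$ on a slightly larger interval. Cauchy's formula for (2.3) on $|w|=1-1/K$, with Lemma A.3(i), gives $|Q_k|\le K^C$ on $[-2,2]$. Hence $\sum_{k\ge3}a_k^2\ge K^{-C}$, and the error $n^{-2}$ in the trace is negligible on the scale of Theorem 3.2.

## 4 Tests beyond the envelope

### 4.1 Random sign flips

Let $\hat H^{(1)},\dots,\hat H^{(N)}$ be obtained from $\hat H$ by multiplying its entries by independent uniform signs, keeping symmetry. Put $f=\sum_{k=3}^Kt^kP_k/(2k)$ and

$$L^{\pm}=\operatorname{Tr}f(\hat H)-\frac1N\sum_{l=1}^N\operatorname{Tr}f(\hat H^{(l)}).$$

**Theorem 4.1.** *Assume (1.1) and let $K,N\to\infty$. Under both hypotheses,*

$$L^\pm=\log\frac{d\mathbb P_1}{d\mathbb P_0}+\frac{\sigma(t)^2}2+o_P(1).$$

*Hence the test $L^\pm>z_\alpha\sigma(t)$ has asymptotic size $\alpha$ and power (1.2). It runs in $O(Nn^3)$ time.*

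### 4.2 The uncentered matrix

**Proposition 4.2.** *If $n^2p^3\to\infty$ and $p$ is known, a test computed from the eigenvalues of $A$ attains (1.2).*

The extra information comes from the largest eigenvalue, which centering removes.

### 4.3 Test functions of unrestricted degree

**Proposition 4.3.** *Suppose $d=n^{o(1)}$ and $p$ is transcendental for each $n$. There are polynomials $f_n$, of unrestricted degree, for which a threshold test on $\operatorname{Tr}f_n(H)$ has asymptotic size $\alpha$ and power strictly above the envelope.*

The proof also gives such a test that is a function of the first $K$ traces, with a nonconvex acceptance region. So neither the degree bound nor convexity can simply be deleted from Theorem 3.3.

## 5 Outline of proofs

We expand the determinant associated with (2.3) into walks that never use the same edge twice in succession. At each step the walk either crosses an edge or bounces off it. After reduction by (2.1), every bounce and every unexpected repetition costs a power of $1/d$. Every additional cycle costs a power of $1/n$. Each such defect multiplies the number of shapes by only $K^C$, which is why $K$ can be a power of $d$.

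Only single cycles and trees survive. The coefficients of the trees are computed on a Poisson branching tree. In the basis $Q_k$, the entire tree part in degree $2j$ has order $\sqrt n\,\theta^j$. A cumulant bound then reduces the problem to a Gaussian shift experiment with mean $\mu$ and covariance $\Sigma$. It remains to evaluate $\mu'\Sigma^{-1}\mu$.

## 6 Conclusion

LSSs of the centered adjacency matrix lose the even signed cycles one at a time, at the degrees $n^{1/2},n^{1/3},\dots$. Formula (1.3) gives the exact cost at every diverging degree, and random sign flips remove it. We have not determined the corresponding envelope for the uncentered matrix when $n^2p^3$ is bounded. Bounded average degree and the best exponent $c_0$ are also not treated here.

# Appendix

## A Preliminary combinatorics results

### A.1 Counting walks

A *step* from a vertex $i$ uses an edge $\{i,j\}$. It either *crosses* to $j$ or *bounces* and stays at $i$.

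**Lemma A.1.** *Consider lists of $r$ walks, open or closed, with at most $L\ge2$ steps in total, in which successive steps use different edges. Suppose the edges used form a connected graph $G$ of cycle rank $g$. Suppose some edges are declared special and carry $\nu$ steps in total, while each other edge carries at most two steps, all of them crossings.*

*Up to relabelling of vertices, there are at most $L^{C(\nu+g+r)}$ such lists. Moreover, $G$ splits into at most $C(\nu+g+r)$ paths, called arcs, whose interior vertices have degree two. Each special edge is an arc, and the number of steps per edge is constant along each arc.*

*Proof.* Call a vertex a node if it is an endpoint of a walk, lies on a special edge, or has degree at least three. The first two kinds number at most $2r+2\nu$. They include all leaves, since otherwise a walk would backtrack. As $\sum_y(\deg y-2)=2g-2$, there are at most $2g+4r+4\nu$ nodes. Cutting at the nodes gives at most $3g+4r+4\nu$ arcs.

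A walk that enters a nonspecial arc must run to its other end, and this happens at most twice per arc. So the list consists of at most $C(\nu+g+r)$ moves, each a special step or a passage through an arc. For each move, record the names of the arc and its end nodes, its length and its direction. Record also whether it is special, whether it is a bounce, and whether it starts a new walk. There are at most $L^C$ possibilities per move, and the record determines the list. ∎

### A.2 Walks on trees

In this subsection all steps are crossings. For a tree $T$, define linear functionals on polynomials by

$$I_\theta(x^k)=\sum_\omega\theta^{k-2e(\omega)},\qquad c_\theta(x^k,T)=\sum_{\omega\supseteq T}\theta^{k+|T|-2e(\omega)}.$$

The first sum is over closed walks of length $k$ whose graph is a tree, up to relabelling, and $e(\omega)$ is the number of edges of that tree. In the second sum the tree must contain a fixed labelled copy of $T$, and only the other vertices are relabelled. A walk has $2e(\omega)$ directed edges that can play the role of $T_1$. Therefore

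$$c_\theta(f,T_1)=\theta\big(I_\theta(xf')-\theta\,\partial_\theta I_\theta(f)\big),\tag{A.1}$$

where $f$ is held fixed in the derivative $\partial_\theta$.

**Lemma A.2.** $c_\theta(Q_k^\theta,T)=\sqrt{\operatorname{aut}(T)}\,W_k(T)$.

*Proof.* Both sides are polynomials in $\theta$, so assume $\theta>0$. Attach to each vertex $y$ of $T$ an independent Galton–Watson tree with Poisson$(\theta^{-2})$ offspring. Let $\Gamma_y$ be the formal generating series of closed walks from $y$ in its attached tree, with weight $\theta z$ per step.

By the formula for Poisson factorial moments, a class $\omega\supseteq T$ is realized $\theta^{-2(e(\omega)-|T|)}$ times on average. Rotate each walk to start with a step on $T$, and sum over its excursions into the attached trees. This gives

$$\sum_{k\ge1}\frac{z^k}{k}c_\theta(x^k,T)=\theta^{-|T|}\sum_{m}\frac{(\theta z)^{2m}}{2m}\sum_\omega\prod_y\mathbb E\,\Gamma^{n_y(\omega)},\tag{A.2}$$

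with $\omega$ as in (2.4) and $\Gamma$ a copy of $\Gamma_y$.

Decomposing at the root gives $\Gamma=(1-z^2\theta^2\sum_l\Gamma_l)^{-1}$, where the sum has a Poisson$(\theta^{-2})$ number of independent copies. Put $w=z/(1-z^2\mathbb E\Gamma)$ and $h=z\Gamma/w$. Then

$$\frac1z=\frac1w+w\,\mathbb Eh,\qquad h=\frac1{1-w^2\xi},\qquad \xi=\theta^2\sum_lh_l-\mathbb Eh.$$

The variable $\xi$ is centered, and its cumulant of order $r\ge2$ is $\theta^{2r-2}\mathbb Eh^r$. Expand $h^a$ in powers of $\xi$ and express the moments of $\xi$ through its cumulants. The result is (2.2), so $\mathbb Eh^a=M_a(\theta w^2)$.

Since $\sum_yn_y=2m$, the right side of (A.2) equals $\Psi_T(\theta w^2)$. Also $1-xw+w^2M_1=(w/z)(1-xz)$, and $c_\theta(\cdot,T)$ vanishes on constants. So the left side equals $\sum_kc_\theta(Q_k,T)w^k/k$. ∎

**Lemma A.3.** *For complex $|\theta|\le1$:*

*(i) $|[s^m]M_a|\le2(8L)^m$ whenever $a,m\le L$;*

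*(ii) $\sum_T|\gamma_j^\theta(T)|\le(Cj^2)^j$;*

*(iii) for $2\le i\le j\le K/2$, we have $\gamma_i^\theta(T_i)\ge2$ and $|\gamma_j^\theta(T_i)|\le(64K^2)^{j-i}\gamma_i^\theta(T_i)$.*

*Proof.* By positivity of the coefficients we may take $\theta=1$.

(i) We claim that for $a,m\le L$, the truncation of $M_a$ at degree $m$ is at most $2$ at $s=1/(8L)$. In (2.2), the binomial coefficient times the number of partitions is at most $(2L)^b$, and each partition has at most $b/2$ blocks. By induction on $m$, the truncation is at most $1+\sum_{b\ge2}(\sqrt2/4)^b<2$.

It follows that a product of at most $L'$ series $M_a$ with $a\le L$ has coefficient at most $(16LL')^l$ in each degree $l\le L$.

(ii) There are at most $C^j$ trees with at most $j$ edges. Each carries at most $(j+1)^{2m}$ closed walks of length $2m$. Apply the product bound with $L=j$ and $L'=j+1$.

(iii) The number of closed walks of length $2m$ covering $T_i$ is twice the number of surjections from $m$ points onto $i$ points. This is at most $2\,i!\,K^{2(m-i)}$, with equality at $m=i$. The product bound gives $[s^j]\Psi_{T_i}\le(i-1)!\,(32K^2)^{j-i}$. Finally, $\gamma_i(T_i)=2\sqrt{i!}$ and $j/i\le2^{j-i}$. ∎

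### A.3 Expansion of the trace

We add parameters so that $H$ and $\hat H$ can be treated together. Let $\delta=d^{-1/16}$. For complex $\pi=(\rho,\tau,\vartheta)$ with $|\rho-1|,|\tau|,|\vartheta|\le\delta^2$, put

$$H^\pi_e=\rho(H_e-\tau\zeta),\qquad f_\pi(x)=Q_k^\vartheta(\rho x).$$

We also allow any complex $|\theta|\le\delta^2$, by regarding the $H_e$ as commuting variables with $H_e^2=\zeta+\theta H_e$. Each polynomial in them has a unique expansion in the $H_S$. Define $\|\cdot\|$ by declaring the $H_S$ orthogonal, with $\|H_S\|^2=\zeta^{|S|}$. For the true $\theta$ this is the $L^2(\mathbb P_0)$ norm, and the constant term is the mean.

**Proposition A.4.** *For $k\le K$,*

$$\operatorname{Tr}Q_k^\vartheta(H^\pi)=nI_\theta(f_\pi)+\Delta+C_k+\sum_Tc_\theta(f_\pi,T)X_T+R.$$

*Here $\Delta$ is a scalar, $R$ has no constant term, and all terms are polynomial in $(\pi,\theta)$. Uniformly in these parameters,*

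$$|I_\theta(f_\pi)|\le K^C,\quad|\Delta|\le K^C\delta^{-2},\quad\Big\|\sum_Tc_\theta(f_\pi,T)X_T\Big\|\le K^C\sqrt n,\quad\|R\|\le K^C\delta^{1/3}.$$

*Proof.* **Step 1: expansion into walks.** Let $M$ be the series $M_1(s)$ with parameter $\vartheta$, truncated at degree $K$ and evaluated at $s=\vartheta w^2$. By Lemma A.3(i), $M=1+O(\delta^2)$ for $|w|\le1$.

For $e=\{i,j\}$, let $V_e$ have entries $wH_e^\pi$ at $(i,j),(j,i)$, entries $-\zeta w^2M$ at $(i,i),(j,j)$, and zeros elsewhere. Then $I-wH^\pi+w^2MI=I-\sum_eV_e$. Put $U_e=(I-V_e)^{-1}-I$. Its off-diagonal and diagonal entries on $e$ are the values at $h=H_e$ of

$$\varphi=\frac{wy}{D^2-w^2y^2},\qquad\psi=\frac{D}{D^2-w^2y^2}-1,$$

where $y=\rho(h-\tau\zeta)$ and $D=1+\zeta w^2M$.

Form the block matrices $\mathbb V_{ef}=V_f$ and $\mathbb U_{ef}=\mathbf 1_{e\ne f}U_f$, indexed by edges. They satisfy

$$\det\Big(I-\sum_eV_e\Big)=\det(I-\mathbb V),\qquad I-\mathbb V=(I-\mathbb U)\operatorname{diag}(I-V_f).$$

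Taking logarithms gives $\operatorname{Tr}Q_k^\vartheta(H^\pi)=k[w^k]F$, where

$$F=-\sum_e\log\big(D^2-w^2(H^\pi_e)^2\big)+\sum_{r=2}^K\frac1r\sum_\omega\prod_e\varphi(H_e)^{a_e}\psi(H_e)^{b_e}.\tag{A.3}$$

Here $\omega$ runs over closed walks with $r$ steps in which cyclically successive steps use different edges. It crosses $e$ exactly $a_e$ times and bounces off it $b_e$ times. Longer walks do not affect $[w^k]$. By Cauchy's formula, it suffices to estimate on $|w|=1$, at the cost of a factor $K$.

**Step 2: edge weights.** Treat $\zeta$ as a complex variable. Let $\phi(h,\zeta)$ be analytic and bounded by $B$ on $|h|\le4\delta$, $|\zeta|\le\delta^2$, with $\phi(0,0)=0$. Then $\phi(H_e)=\zeta\,\mathsf u(\phi)+\mathsf v(\phi)H_e$, where

$$\mathsf v(\phi)=\frac1{2\pi i}\oint_{|h|=4\delta}\frac{\phi\,dh}{h^2-\theta h-\zeta},\qquad\zeta\,\mathsf u(\phi)=\frac1{2\pi i}\oint_{|h|=4\delta}\frac{(h-\theta)\phi\,dh}{h^2-\theta h-\zeta}.$$

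The second integral vanishes at $\zeta=0$. So $\mathsf u$ and $\mathsf v$ are analytic in $\zeta$, and Schwarz's lemma gives

$$|\mathsf u(\phi)|\le CB\delta^{-2},\qquad|\mathsf v(\phi)|\le CB\delta^{-1}.$$

On this domain, $\varphi=wh+O(\delta^3)$ and $\psi=w^2(h^2-\zeta)+O(\delta^4)$. Since $\mathsf u(h)=\mathsf u(h^2-\zeta)=0$, we obtain

$$\mathsf v(\varphi)=w+O(\delta^2),\quad\mathsf u(\varphi^2)=w^2+O(\delta^2),\quad\mathsf u(\varphi)=O(\delta),\quad\mathsf u(\psi)=O(\delta^2).$$

In general $|\varphi^a\psi^b|\le(C\delta)^{a+2b}$. Consequently, for $a+b\ge1$, every weight $\mathsf u(\varphi^a\psi^b)$ or $\mathsf v(\varphi^a\psi^b)$ other than $\mathsf v(\varphi)$ and $\mathsf u(\varphi^2)$ has modulus at most $(C\delta^{1/3})^{a+b}$.

**Step 3: the size of a diagram.** Expand each product in (A.3) by choosing the set $S$ of *marked* edges, which contribute $\mathsf vH_e$. The other edges contribute $\zeta\mathsf u$. A *diagram* is a pair $(\omega,S)$ up to relabelling.

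Declare an edge special unless its weight is $\mathsf v(\varphi)$ or $\mathsf u(\varphi^2)$. Let $G$ be the graph of edges used, $g$ its cycle rank, and $\nu$ the number of special steps. By Step 2, the product of the weights is at most $2(C\delta^{1/3})^\nu$.

The mark of a nonspecial edge is determined by its number of steps. So Lemma A.1 bounds the number of diagrams with given $(\nu,g)$ by $K^{C(\nu+g+1)}$. It gives the same bound for $\operatorname{aut}(S)$, because $S$ is a union of arcs and an automorphism is determined by the image of one directed edge in each arc.

Write $(n)_l$ for the falling factorial. The sum of $H_S$ over all labellings of a diagram is

$$\operatorname{aut}(S)\,(n-|V(S)|)_{|V(G)|-|V(S)|}\,X_S,$$

and $\|X_S\|^2\le n^{|V(S)|}\zeta^{|S|}/\operatorname{aut}(S)$. Let $\chi$ denote vertices minus edges. The diagram's contribution therefore has norm at most

$$C\sqrt{\operatorname{aut}(S)}\,(C\delta^{1/3})^\nu\,n^{\chi(G)-\chi(S)/2}.\tag{A.4}$$

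If $S$ is empty, the exponent of $n$ is $1-g$. If $S$ has $c\ge1$ components, then $\chi(S)\ge c-g$, so the exponent is at most $1-(g+c)/2$.

**Step 4: summation.** Since $K\le d^{c_0}$, sums of (A.4) over $\nu$ and $g$ are dominated by geometric series. If $\nu=0$, then $G$ has no leaves. So $\nu\ge1$ when $g=0$. When $(\nu,g)=(0,1)$, the walk goes around a cycle either once, with all edges marked, or twice, with none marked. The diagrams fall into four groups.

- Cycles traversed once contribute $\sum_r\mathsf v(\varphi)^rC_r/r$. After applying $k[w^k]$, this is $C_k$ up to an error of norm $K^C\delta^2$.
- The other diagrams with $S\ne\emptyset$ and $g+c\ge2$ have $\nu\ge1$ or $g\ge2$. Their total norm is at most $K^C\delta^{1/3}$.
- Those with $S=\emptyset$ and $g\ge1$ contribute a scalar of size at most $K^C$.
- The rest have $g=0$, with $S$ empty or connected. They contribute a scalar of size at most $K^Cn$, and a combination of signed trees of norm at most $K^C\sqrt n$.

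The first sum in (A.3) equals $\frac n2\mathsf u(\phi)+\mathsf v(\phi)X_{T_1}$, with $\phi=-\log(D^2-w^2y^2)=O(\delta^2)$. We include it in the last group.

**Step 5: the tree terms.** For a diagram in the last group, consider the coefficient of $X_S$, or the scalar divided by $n$ when $S=\emptyset$. It is $\operatorname{aut}(S)/r$ times the product of the weights, times at most $K$ factors $1-l\zeta$ with $0\le l\le K$. This expression is analytic on $|\zeta|\le\delta^2$ and obeys the same bound there. The same holds for the first sum in (A.3).

Setting $\zeta=0$ in these coefficients therefore changes each by at most $C\zeta\delta^{-2}$ times its bound. The total change is at most $K^C\delta^{-2}$ in the scalar. In the tree part it is at most $K^Cn^{-1/2}\delta^{-2}\le K^C\delta^{1/3}$.

To identify the values at $\zeta=0$, hold $K,\delta,\pi,\theta$ fixed and let $n\to\infty$. Diagrams with $g\ge1$ contribute $O(1/n)$ to the coefficient of a tree, and to the constant term divided by $n$. So the values at $\zeta=0$ are the limits of these two quantities for $\operatorname{Tr}Q_k^\vartheta(H^\pi)$.

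Compute the same limits from the ordinary expansion of $\operatorname{Tr}(H^\pi)^l$ into closed walks. Again only trees survive, and each edge is then used at least twice. For $m\ge2$,

$$(H_e-\tau\zeta)^m=\zeta\big(\theta^{m-2}+O(\zeta)\big)+\big(\theta^{m-1}+O(\zeta)\big)H_e.$$

The limits are therefore $c_\theta(f_\pi,T)$ and $I_\theta(f_\pi)$. ∎

## B Proofs of main results

### B.1 The likelihood ratio

The next result is due to Banerjee [2, Propositions 3.4 and 4.1]. We recall the argument in our normalization. Put $\mathcal L_n=d\mathbb P_1/d\mathbb P_0$.

**Proposition B.1.** *The hypotheses are mutually contiguous. For $K\to\infty$,*

$$\log\mathcal L_n=\sum_{k=3}^K\frac{t^kC_k}{2k}-\frac{\sigma(t)^2}2+o_P(1).$$

*Proof.* Given labels $\epsilon_i$, we have $\mathbb E_1H_{ij}=t_n\zeta\epsilon_i\epsilon_j$ and $\mathbb E_1H_{ij}^2\sim\zeta$. Higher moments are $o(\zeta)$. In a fixed mixed moment of signed cycles, a component of cycle rank $g$ contributes $O(n^{1-g})$. So only disjoint cycles survive, each used once or twice. The $C_k$ thus converge jointly to independent $N(t^k,2k)$ variables under $\mathbb P_1$, and likewise to independent $N(0,2k)$ variables under $\mathbb P_0$.

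Next, by the central limit theorem for $\sum_i\epsilon_i$ and its sub-Gaussian tails,

$$\mathbb E_0\mathcal L_n^2=\mathbb E\prod_{i<j}(1+t_n^2\zeta\epsilon_i\epsilon_j)\to\frac{e^{-t^2/2-t^4/4}}{\sqrt{1-t^2}}=e^{\sigma(t)^2}.$$

In any joint subsequential limit under $\mathbb P_0$, the conditional expectation of $\mathcal L$ given the cycles is $\exp(\sum_kt^kC_k/(2k)-\sigma(t)^2/2)$. This already has second moment $e^{\sigma(t)^2}$, so by Fatou's lemma it equals $\mathcal L$. It is positive with mean one, which gives contiguity. The tail of the series is uniformly small in $L^2(\mathbb P_0)$, which gives the expansion. ∎

### B.2 Proof of Theorem 3.1

Part (i) is Proposition A.4 at $\pi_0=(1,0,\theta)$, combined with Lemma A.2.

Write $X=X_{T_1}=O_P(\sqrt n)$. Then $\hat H=H^{\hat\pi}$ with $\hat\rho=(d/\hat d)^{1/2}$ and $\hat\tau=2X/n$. Direct computation gives

$$\frac{\hat d}{d}=1+\frac{2\theta X}n-\frac{4\zeta X^2}{n^2},\qquad\hat\theta=\hat\rho\Big(\theta-\frac{4\zeta X}n\Big).$$

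Hence

$$n(\hat\rho-1)=-\theta X+O_P(d^{-1}),\qquad n(\hat\theta-\theta)=-\theta^2X+O_P(d^{-1/2}).\tag{B.1}$$

In particular $|\hat\rho-1|+|\hat\theta-\theta|=O_P((nd)^{-1/2})$ and $\hat\tau=O_P(n^{-1/2})$.

Take $\vartheta=\theta$ for part (ii) and $\vartheta=\hat\theta$ for part (iii). With probability tending to one, the parameters lie in the polydisc of half the radius. By Cauchy's formula, the bounds of Proposition A.4 also hold for the $L^2$ norm of the supremum over that polydisc, with a factor $C\delta^{-2}$ for each derivative. Therefore:

- The remainder at $\hat\pi$ is $O_P(K^C\delta^{1/3})$.
- The tree sum does not depend on $\tau$. It differs from its value at $\pi_0$ by $O_P(K^C\delta^{-2}d^{-1/2})$.
- The scalar $\Delta$ changes by $O_P(K^C\delta^{-4}n^{-1/2})$, also when its argument $\theta$ is replaced by $\hat\theta$.
- The term $nI$ may be linearized in $(\rho,\vartheta,\theta)$, with error $O_P(K^C\delta^{-4}/d)$.

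All these errors, and those coming from (B.1), are $O_P(K^Cd^{-1/48})$. This remains true after summing over $k\le K$.

In part (ii), the linear term is $-\theta I_\theta(xQ_k')X$, a deterministic multiple of $Z_{T_1}$.

In part (iii), Proposition A.4 gives $m_k(\hat\theta)=nI_{\hat\theta}(Q_k^{\hat\theta})+\Delta$. The derivatives in $\vartheta$ cancel in the difference

$$nI_\theta\big(Q_k^{\hat\theta}(\hat\rho x)\big)-nI_{\hat\theta}\big(Q_k^{\hat\theta}\big).$$

By (B.1) and (A.1), what remains is $-c_\theta(Q_k,T_1)X$, up to the errors above. It cancels the single-edge term of the tree sum. ∎

### B.3 Proof of Theorem 3.2

Write $V=\sum_ka_kC_k+\sum_Tb_TZ_T$, so that $\sum_k2ka_k^2+\sum_Tb_T^2=1$. Orthogonality gives $\operatorname{Var}_0V=1+O(K^2/n)$.

Let $J=\min(K,\lceil4\log n/\log d\rceil)$. By Lemma A.3(ii), trees with more than $J$ edges contribute at most $C\sqrt n\sum_{j>J}d^{-j/4}=o(1)$ in norm. Discard them. We show that each cumulant of fixed order $r\ge3$ tends to zero.

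Expand the cumulant over tuples $(S_1,\dots,S_r)$ made of $r_1$ trees and $r-r_1$ cycles. A term vanishes unless the union $G$ is connected and each edge has multiplicity $m_e\ge2$. By (2.1) and $\zeta\le1/d$, the joint cumulant of the $H_{S_i}$ is then at most

$$C_r\prod_{e\in G}\zeta\,d^{-(m_e-2)/2}\le C_r\,\zeta^{|G|}d^{-\nu_1/6},\qquad\nu_1=\sum_{e:\,m_e\ge3}m_e.$$

Encode each cycle as a closed walk, and each tree as a list of one-step walks. Declare an edge special if it lies in one of the trees or has $m_e\ge3$. The number of special steps is $\nu\le\nu_1+2r_1J$.

We claim that

$$r-r_1\le\nu+2g.\tag{B.2}$$

At most $\nu$ cycles contain a special edge. Among the other cycles, each edge lies in at most two. A subfamily of these that sums to zero modulo two is thus a union of components of their edge-sharing graph, each component having at least two members. So their rank in the cycle space of $G$ is at least half their number. This proves (B.2).

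The coefficient of each cycle is at most $K$, and that of each tree is at most $K^Jn^{-1/2}$. By Lemma A.1 and (B.2), the number of shapes times the product of the coefficients is at most

$$(rK)^{C(\nu_1+g+r_1J)}\,n^{-r_1/2},$$

with $C$ independent of $r$. Each shape has at most $n^{|G|+1-g}$ labellings. Also $(rK)^{CJ}\le n^{1/12}$ for small $c_0$ and large $n$, since $J\le5\log n/\log d$. The cumulant is therefore at most

$$C_r\sum_{r_1,\nu_1,g}(rK)^{C(\nu_1+g)}\,d^{-\nu_1/6}\,n^{1-g-5r_1/12}.$$

The sums over $\nu_1$ and $g$ are geometric, and there are three cases.

- If $r_1=r$, the total is $O(n^{-1/4})$.
- If $0<r_1<r$, then $g\ge1$, and the total is $O(K^Cn^{-5/12})$.
- If $r_1=0$, then $g\ge1$, and (B.2) forces $\nu_1\ge1$ or $g\ge2$. The total is $O(K^Cd^{-1/6})$.

This proves the null limit.

The same argument applies after adding to $V$ a fixed combination of signed cycles. Pass to a subsequence along which every $a_k$ converges. By Proposition B.1, the pair $(V,\log\mathcal L_n)$ is asymptotically Gaussian, with covariance $\lim a'\mu$. Le Cam's third lemma gives the limit under $\mathbb P_1$. ∎

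### B.4 Proof of Theorem 3.3

**Lemma B.2.** *If $K\to\infty$, then $\mu'\Sigma(\theta)^{-1}\mu-\sigma_n(t)^2\to0$.*

*Proof.* We use $\mu'\Sigma^{-1}\mu=\sup\{(a'\mu)^2:a'\Sigma a\le1\}$. The odd coordinates form a diagonal block, which gives the first sum in (1.3). For the even coordinates put $\beta_j=\sqrt n\,\theta^ja_{2j}$. The constraint becomes

$$\sum_j4ja_{2j}^2+\Big\|\sum_j\beta_j\gamma_j^\theta\Big\|^2\le1,\tag{B.3}$$

with the norm taken over trees with at least two edges.

Pass to a subsequence along which $n\theta^{2j}\to\ell_j\in[0,\infty]$ for every $j\ge2$. We must show that the even block contributes $\sum_jt^{4j}/(4j+v_j\ell_j)$ in the limit. Since $|a_k|\le1$ and $|t|<1$, limits of $a'\mu$ may be taken coordinatewise.

*Case 1: all $\ell_j$ are infinite.* Let $\Lambda=192K^2\le|\theta|^{-1/2}$, and choose $i$ to maximize $|\beta_i|\Lambda^i$. By Lemma A.3(iii), the terms with $j>i$ in the $T_i$ coordinate of (B.3) total at most half of the term $j=i$. Hence $|\beta_i|\le1$.

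Also $|\beta_i|\le\sqrt n|\theta|^i$. Taking the geometric mean of the two bounds gives $|\beta_i|\Lambda^i\le n^{1/4}$. Thus for each fixed $j$,

$$|a_{2j}|\le n^{-1/4}|\theta|^{-j}=(n\theta^{4j})^{-1/4}\to0.$$

So the even block contributes nothing, as required.

*Case 2: some $\ell_j$ is finite.* Since $\theta\to0$, there is $J\ge1$ such that $\ell_j=0$ exactly for $j>J$, and $\ell_j=\infty$ for $j<J$. By Lemma A.3(ii), the terms with $j>J$ contribute $O(\sqrt n|\theta|^{J+1})=o(1)$ to the norm in (B.3). Here we use that successive bounds $(Cj^2|\theta|)^j$ decrease by a factor of at least two for $j\le K$. If $J=1$, this finishes the proof.

If $J\ge2$, the vectors $\gamma_2^\theta,\dots,\gamma_J^\theta$ converge to linearly independent limits. So $\beta_2,\dots,\beta_J$ are bounded, and $a_{2j}\to0$ whenever $\ell_j=\infty$. By (2.5), the squared norm in (B.3) is at least $v_J\beta_J^2-o(1)$. Every coordinatewise limit therefore satisfies

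$$\sum_{j:\,\ell_j<\infty}(4j+v_j\ell_j)a_{2j}^2\le1,$$

and Cauchy–Schwarz gives the upper bound.

For the lower bound, take $a_{2j}$ proportional to $t^{2j}/(4j+v_j\ell_j)$ for $j\ge J$. Choose $\beta_2,\dots,\beta_{J-1}$ as the multiples of $\beta_J$ that attain the distance in (2.5). The corresponding $a_{2j}$ tend to zero, so the upper bound is attained. ∎

*Proof of (i).* Take $K=\lfloor d^{c_0}\rfloor$. We have $\operatorname{Tr}\mathsf H=0$, and $\operatorname{Tr}\mathsf H^2$ is affine in $\hat p$. So, by Theorem 3.1, each statistic used by the test has the form

$$\text{constant}+a'(Y+\tilde R)+bZ_{T_1}.$$

The remainder vector $\tilde R$ is the same for all of them, and its Euclidean norm is $o_P(1)$.

Choose a basis of the span of their coefficient vectors $(a,b)$ that is orthonormal for $a'\Sigma a+b^2$. It has at most $r+1$ elements, and the acceptance region is convex in the corresponding statistics. By Theorem 3.2, along subsequences these statistics converge jointly to $N(0,I)$ under $\mathbb P_0$ and to $N(m,I)$ under $\mathbb P_1$, where

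$$|m|^2\le\limsup\mu'\Sigma^{-1}\mu.$$

Weak convergence to a nondegenerate Gaussian law is uniform over convex sets [18]. The Neyman–Pearson lemma bounds the limiting power by $\Phi(|m|-z_\alpha)$, and Lemma B.2 gives the claim. A one-sided test with $a$ proportional to $\Sigma^{-1}\mu$ and $b=0$ attains the bound.

*Proof of (ii).* By Lemma A.3(ii), the matrix $W(\theta)$ with rows $W_k$ is analytic and bounded on $|\theta|\le\delta^2$. Hence

$$\sqrt n\,\|W(\hat\theta)-W(\theta)\|=O_P(\delta^{-2}d^{-1/2})=O_P(d^{-3/8}).$$

Since $\Sigma\succeq I$, it follows that

$$\big\|\Sigma(\theta)^{-1/2}\Sigma(\hat\theta)\Sigma(\theta)^{-1/2}-I\big\|=O_P(d^{-3/8}).$$

Also $|\Sigma(\theta)^{-1/2}\hat Y|=O_P(\sqrt K)$. So replacing $\Sigma(\hat\theta)$ by $\Sigma(\theta)$ changes $\hat L$ by $o_P(1)$. Theorems 3.1(iii) and 3.2 and Lemma B.2 now give the size and the power.

The eigenvalues cost $O(n^3)$ operations. The quantities $Q_k$, $m_k$ and $W_k$ are obtained by enumerating $K^{O(K)}$ classes of walks, which is $n^{o(1)}$ when $K\le\sqrt{\log n}$. ∎

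### B.5 Proof of Theorem 4.1

Fix signs $\mathsf s_e$ and take $\vartheta=0$ in (A.3), so that $Q_k^\vartheta=P_k$. Multiplying each $H_e^\pi$ by $\mathsf s_e$ leaves the first sum unchanged. It multiplies the weight of a walk by $\prod_e\mathsf s_e^{a_e}$.

In the difference of the two traces, every diagram with all $a_e$ even therefore cancels. This includes all diagrams with $g=0$, and cycles traversed twice. The bound (A.4) remains valid with signs, because it bounds the coefficient of each $H_S$ by a sum of absolute values. Apart from cycles traversed once, each remaining diagram has $g\ge1$, and has $\nu\ge1$ or $g\ge2$. Step 4 gives

$$\operatorname{Tr}P_k(H^\pi)-\operatorname{Tr}P_k(\mathsf s\circ H^\pi)=C_k-C_k^{\mathsf s}+R,\qquad\|R\|\le K^C\delta^{1/3},$$

where $C_k^{\mathsf s}$ is the signed cycle of $\mathsf s\circ H$.

As in Section B.2, this bound holds for the supremum over $\pi$ in half the polydisc. It thus applies to $\hat H$, and it survives averaging over the $N$ sign matrices.

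Finally, the average of $\sum_kt^kC_k^{\mathsf s}/(2k)$ over $N$ independent sign matrices has mean zero and variance $O(1/N)$. Hence $L^\pm=\sum_kt^kC_k/(2k)+o_P(1)$, and Proposition B.1 applies. ∎

### B.6 Proof of Proposition 4.2

We work under $\mathbb P_0$ and use $d^3\gg n$. Let $u=n^{-1/2}(1,\dots,1)'$ and $\kappa=np/\sqrt d\ge\sqrt d$. Then

$$(A+pI)/\sqrt d=H+\kappa uu'.$$

Denote the eigenvalues of this matrix by $\lambda_1\ge\dots\ge\lambda_n$. By [20], $\|H\|\le3$ with probability tending to one. On that event $|\lambda_1-\kappa|\le3$, and the other eigenvalues lie in $[-3,3]$.

Put $\eta_k=u'H^ku$. For fixed $k$, expanding into walks gives $\operatorname{Var}\eta_k=O(1/n)$, since two correlated walks have a connected union. The same expansion shows that $\mathbb E\eta_k$ tends to the $k$th semicircle moment. By the argument principle,

$$\sum_{i\ge2}Q_k(\lambda_i)-\operatorname{Tr}Q_k(H)=\frac1{2\pi i}\oint_{|z|=4}Q_k(z)\,d\log\big(\kappa^{-1}-u'(z-H)^{-1}u\big).$$

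The right side converges in probability to a constant, because the Stieltjes transform of the semicircle law has no zero on the contour.

The equation $1=\kappa u'(\lambda_1-H)^{-1}u$ can be written as

$$\eta_2=\lambda_1^3/\kappa-\lambda_1^2-\eta_1\lambda_1-\sum_{k\ge3}\eta_k\lambda_1^{2-k}.$$

The spectrum determines the edge count, and hence $X_{T_1}$, $\eta_1$ and $\operatorname{Tr}H^2$. Replace $\eta_3,\eta_4,\eta_5$ by their means and drop the later terms. This estimates $\eta_2$ within $O_P((nd)^{-1/2})$. Since $n\eta_2=2X_{T_2}+\operatorname{Tr}H^2$, it estimates $X_{T_2}$ within $O_P(\sqrt{n/d})$.

In Theorem 3.1(i), for fixed $k$, the coefficient of $X_{T_2}$ is $O(1/d)$. Trees with at least three edges contribute $O_P(\sqrt{n/d^3})=o_P(1)$. So each fixed $C_k$ is, up to $o_P(1)$, a computable function of the eigenvalues of $A$. Letting $K\to\infty$ slowly enough and applying Proposition B.1 completes the proof. ∎

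### B.7 Proof of Proposition 4.3

The quantity $d^{3/2}\operatorname{Tr}H^3$ is a cubic in $p$ with integer coefficients. The coefficient of $p$ is $-3\sum_i\deg(i)(\deg(i)-1)$.

Choose a $\mathbb Q$-linear map $\Xi:\mathbb R\to\mathbb R$ that sends $p$ to $1$ and sends $1,p^2,p^3$ to $0$. The sum of $\Xi(d^{3/2}\lambda^3)$ over the eigenvalues $\lambda$ of $H$ equals that coefficient. Only finitely many eigenvalues can occur for given $n$ and $p$, so this function agrees on them with a polynomial.

The edge count is affine in $\operatorname{Tr}H^2$, since $\theta\ne0$. Hence $X_{T_2}$ is exactly a polynomial LSS, and by (3.1) so is $C_4$. For $K\to\infty$, the LSS

$$\frac{t^4C_4}8+\sum_{3\le k\le K,\ k\text{ odd}}\frac{t^k}{2k}\operatorname{Tr}Q_k(H)$$

has asymptotic squared signal-to-noise ratio $\lim\sigma_n(t)^2+t^8/8$, by Theorem 3.1 and Proposition B.1.

The real number $\operatorname{Tr}H^3$ also determines the coefficient of $p$ directly. So the same statistic is a function of the first $K$ traces, as claimed after the proposition. ∎
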